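# On the classical limit of the $q$-zeta functions

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the main theorem of Cherednik's paper [C1]. There $x^{2k}$ in the Mellin integral for $\Gamma(s)\zeta(s)$, $s=k+1/2$, is replaced by Macdonald's truncated theta function $\delta_k$. The theorem says that the resulting $q$-zeta functions are meromorphic in the whole plane. Moreover, as $q\to1$, the one with the plus-kernel tends to its classical counterpart for all $k$, whereas the one with the minus-kernel does so only for $\Re k>1/2$.

The difficult part is the limit for $\Re k<0$, where the defining integral no longer represents the function. In [C1] it is first obtained for an auxiliary "sharp" zeta, strip by strip, from a three-term relation based on the shift operator and the Rogers polynomials. It is then transferred to the imaginary zeta by means of two series with dense poles, a constant term formula, Moak's $q$-Stirling formula and the functional equation of $\zeta$. The later account [CO] also refers to the shift operator for this limit. We know of no other proof.

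None of these tools is needed. The argument below has three steps.

1) We multiply the integrand by $\sin\pi(u-k)/\sin\pi u$, where $u=2x$. The even part of this factor is the constant $\cos\pi k$, so the integral is merely multiplied by $\cos\pi k$.

2) The zeros of the factor cancel the poles that tie the contour to the origin. The contour can then be moved to a distance of order $\sqrt a$, where $q=e^{-1/a}$. For large $a$, this gives one integral valid in any prescribed disc $|k|<K$.

3) On the new contour the integrand tends to that of Riemann's contour integral for $\zeta$.

This also gives locally uniform convergence with the rate $O(1/a)$. The anomalous term $\tan(\pi k)\Gamma(k)^2$ of the minus-kernel appears as a half-residue at the origin.

The closest precursor of the multiplier is the passage from $\delta_k$ to the asymmetric measure $\mu_k$ in [C1]. It too inserts a factor with constant even part, and it gains a strip of width $1/2$. For the weight $x^{2k}$, moving the contour off the origin at the cost of a trigonometric factor goes back to Riemann [E]; see [FHV] for Coxeter groups. The continuation for fixed $q$ is the usual picking up of residues [C1, C2, CH], which we stop after finitely many terms. Our product estimate adapts the Gosper–Koornwinder proof that $\Gamma_q\to\Gamma$ [K].

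Section 1 contains the statement, and Sections 2–4 the complete proof. The last two sections are not used in it. They treat the sharp zeta and the pole decomposition from [C1], with one correction. The results of [C1] on Gaussian integrals, on the distribution of zeros and on $\Re k\to\pm\infty$ are not discussed.

## 1. Main theorem

Let $a,d>0$, $q=e^{-1/a}$, $\mathbf Z_+=\{0,1,2,\dots\}$ and $(z)_\infty=\prod_{j\ge0}(1-zq^j)$. For $\Re k>0$, the imaginary $q$-zeta functions are
$$
\mathfrak Z_{\pm q}(k)=\frac1i\int_0^{i\infty}\frac{\delta_k(x)\,dx}{e^{-dx^2/a}\pm1},\qquad
\delta_k(x)=\frac{(q^{2x})_\infty(q^{-2x})_\infty}{(q^{k+2x})_\infty(q^{k-2x})_\infty}.
$$
Put $f(t)=(e^{dt^2}\pm1)^{-1}$. The classical counterparts are $\mathfrak Z_\pm(k)=2\int_0^\infty t^{2k}f(t)\,dt$ for $\Re k>1/2$. They are continued to all $k$ by
$$
\mathfrak Z_-(k)=d^{-k-1/2}\,\Gamma(k+\tfrac12)\,\zeta(k+\tfrac12),\qquad
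\mathfrak Z_+(k)=(1-2^{1/2-k})\,\mathfrak Z_-(k).
$$

Let $t_n=\sqrt{2\pi an/d}$, where $n>0$ is odd for the plus-kernel and even for the minus-kernel. Let $X$ consist of the points $(1+i)t_n$ and their conjugates. We set
$$
\Lambda=-X-\mathbf Z_++2\pi ia\mathbf Z,\qquad
\Pi_-=-\tfrac12\mathbf Z_++\pi ia\mathbf Z,\qquad
\Pi_+=\Pi_-\setminus(-\mathbf Z_++2\pi ia\mathbf Z),
$$
$$
\beta(k)=\frac{(q^{2k})_\infty(q)_\infty}{(q^k)_\infty(q^{k+1})_\infty}.
$$

**Theorem 1.1.** *a) The function $\mathfrak Z_{\pm q}$ extends to a $2\pi ia$-periodic meromorphic function on $\mathbf C$, regular outside $\Pi_\pm\cup\Lambda$. Its poles outside $\Pi_\pm\cap\Lambda$ are simple.*

*b) As $a\to\infty$, locally uniformly in $k$,*
$$
(a/4)^{k-1/2}\,\mathfrak Z_{+q}(k)=\mathfrak Z_+(k)+O(1/a)\qquad\text{for } k\ne-\tfrac12,-\tfrac32,\dots, \tag{1.1}
$$
$$
a^{k-1/2}\beta(k)\,\mathfrak Z_{+q}(k)\to\frac{\sqrt\pi\,\Gamma(k+1)}{\Gamma(k+1/2)}\,\mathfrak Z_+(k)\qquad\text{for } k\ne-1,-2,\dots. \tag{1.2}
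$$

*c) For the minus-kernel, the corresponding two limits hold when $\Re k>1/2$. For all $k\notin(\frac12+\mathbf Z)\cup(-\mathbf Z_+)$,*
$$
(a/4)^{k-1/2}\,\mathfrak Z_{-q}(k)=\mathfrak Z_-(k)+\frac{1+o(1)}{d}\,(4a)^{1/2-k}\tan(\pi k)\,\Gamma(k)^2+O(1/a). \tag{1.3}
$$

Compare Theorems 3.2 and 3.5 of [C1] for the plus-kernel, and Theorem 1.4 a), b) there for the minus-kernel.

## 2. Analytic continuation

We use the variable $u=2x$ and set
$$
D_k(u)=\delta_k(u/2),\qquad E(u)=f\Big(\frac{iu}{2\sqrt a}\Big),\qquad P(u)=\sum_{m\in\mathbf Z}E(u+2\pi iam).
$$
The series converges because $E$ has Gaussian decay in vertical strips. Both $D_k$ and $P$ are even and $2\pi ia$-periodic. The function $P$ has at most simple poles in $\pm X+2\pi ia\mathbf Z$. For the minus-kernel it also has double poles in $2\pi ia\mathbf Z$, which are cancelled by the numerator of $D_k$. Folding the imaginary axis onto one period gives
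$$
\mathfrak Z_{\pm q}(k)=I_0(k)\ \text{ for } \Re k>0,\qquad\text{where}\quad I_c(k)=\frac1{4i}\int_{c-\pi ia}^{c+\pi ia}D_kP\,du. \tag{2.1}
$$

Modulo the period, the poles of $D_k$ are $\pm(k+j)$, $j\in\mathbf Z_+$. For generic $k$,
$$
b_j(k):=-\frac\pi2\operatorname*{Res}_{u=k+j}D_k
=\frac{\pi a}2\,\frac{(q^{k+j})_\infty(q^{-k-j})_\infty}{(q^{2k+j})_\infty\,(q)_\infty\prod_{l=1}^j(1-q^{-l})}. \tag{2.2}
$$
Put $\mathfrak z_j(k)=b_j(k)P(k+j)$, and $\lambda_\xi(k)=\frac\pi2D_k(\xi)\operatorname{Res}_\xi E=\pm\frac{\pi a}{d\xi}D_k(\xi)$ for $\xi\in X$. Given $c\ge0$ with $c\notin\Re X$, consider
$$
J_c(k)=I_c(k)+\sum_{\Re k+j<c}\mathfrak z_j(k)+\sum_{\Re k+j<-c}\mathfrak z_j(k)-\sum_{\Re\xi<c}\lambda_\xi(k). \tag{2.3}
$$
The sums are finite, so $J_c$ is periodic and meromorphic off the lines $\Re k+j=\pm c$.

Let $k$ be generic. When the line $\Re u=c$ moves to the right across $k+j$, $-k-j$ or $\xi$, the integral $I_c$ changes by $-\mathfrak z_j$, $\mathfrak z_j$ or $\lambda_\xi$ respectively. Hence $J_c$ does not depend on $c$. Every $k$ is off the excluded lines for some small $c>0$. So the $J_c$ define one meromorphic function on $\mathbf C$, and it continues $\mathfrak Z_{\pm q}$ by (2.1).

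To locate its poles, take $c$ so small that the last sum in (2.3) is empty. The denominator of (2.2) has simple zeros, all in $\Pi_-$, and the numerator vanishes on $\mathbf Z+2\pi ia\mathbf Z$. Thus $b_j$ has at most simple poles, all in $\Pi_+$. For $\Re k+j<c$, the simple poles of $P(k+j)$ belong to $\Lambda$. For the minus-kernel there are also double poles in $-j+2\pi ia\mathbf Z$, but $b_j$ vanishes there. This proves a).

## 3. The multiplier

Let
$$
\sigma_k(u)=\frac{\sin\pi(u-k)}{\sin\pi u}=\cos\pi k-\sin\pi k\,\cot\pi u,\qquad G_k=\sigma_kD_k. \tag{3.1}
$$
Fix $K\ge1$ and $0<r\le d^{-1/2}$, and put $R=2r\sqrt a$. Note that $R<\min\Re X$. In this section and the next, $|k|<K$ and $a$ is large. The implied constants depend only on $K,r,d$.

Let $U$ be the half-strip $\{\Re u\ge0,\ |\Im u|\le\pi a\}$. In the product
$$
G_k(u)=\frac{(q^u)_\infty}{(q^{k+u})_\infty}\cdot\frac{(q^{-u})_\infty}{\sin\pi u}\cdot\frac{\sin\pi(u-k)}{(q^{k-u})_\infty},
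$$
the last two fractions have only removable singularities in $U$. The first is regular unless $k+u\in-\mathbf Z_+$. Therefore
$$
G_k(u)\ \text{ is holomorphic in }(k,u)\text{ for }u\in U,\ \text{ provided that }\ \Re k>0\ \text{ or }\ |u|\ge R. \tag{3.2}
$$

**The contour.** Let $A$ be the semicircle going from $-iR$ through $R$ to $iR$.

**Lemma 3.1.** *Let $\Re k>0$. Let $F$ be even and holomorphic for $|u|\le R$, apart from at most a double pole at $0$. Then*
$$
\cos\pi k\int_{-iR}^{iR}D_kF\,du=\int_AG_kF\,du+i\sin\pi k\cdot(D_kF)(0).
$$

*Proof.* The function $D_kF$ is even and regular on the segment, and $\cot\pi u$ is odd. So the left-hand side is the principal value of $\int_{-iR}^{iR}G_kF\,du$. By (3.2), the only possible singularity of $G_kF$ in the closed right half-disc is a simple pole at $0$, with residue $-\pi^{-1}\sin\pi k\cdot(D_kF)(0)$. By Cauchy's theorem, the integral over $A$ is the principal value plus $\pi i$ times this residue. $\square$

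We apply the lemma to the middle part of (2.1), with $F=P$. For the plus-kernel, $(D_kP)(0)=0$. For the minus-kernel, as $u\to0$,
$$
D_k(u)\sim-\frac{u^2}{a^2}\frac{(q)_\infty^2}{(q^k)_\infty^2},\qquad P(u)\sim-\frac{4a}{du^2}.
$$
Let $L$ be the segment $[-\pi ia,\pi ia]$ with $[-iR,iR]$ replaced by $A$. We obtain
$$
\cos\pi k\,\big(\mathfrak Z_{\pm q}(k)-T_\pm(k)\big)=\frac1{4i}\int_LG_kP\,du,\qquad
T_+=0,\quad T_-=\frac{\tan\pi k}{ad}\,\frac{(q)_\infty^2}{(q^k)_\infty^2}. \tag{3.3}
$$
Since $|u|\ge R$ on $L$, the integral is holomorphic in the whole disc $|k|<K$ by (3.2). *Hence (3.3) holds throughout this disc.*

**The integrand.** Put $[u]=q^{-u/2}-q^{u/2}=2\sinh(u/2a)$. All powers and logarithms are principal.

**Lemma 3.2.** *For $u\in U$ with $|u|\ge R$, one has $G_k(u)=[u]^{2k}\,(1+O(1/a))$.*

*Proof.* In terms of $\theta(v)=(q^v)_\infty(q^{1-v})_\infty$,
$$
D_k(u)=(1-q^u)\,\frac{(q^{u+1-k})_\infty}{(q^{u+k})_\infty}\cdot\frac{\theta(-u)}{\theta(k-u)}. \tag{3.4}
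$$
Jacobi's imaginary transformation [WW, 21.51] reads
$$
\theta(v)=C_a\,q^{v(1-v)/2}\sin\pi v\prod_{n\ge1}(1-Q^ne^{2\pi iv})(1-Q^ne^{-2\pi iv}),\qquad Q=e^{-4\pi^2a},
$$
with $C_a$ independent of $v$. (Both sides have the same zeros, are $2\pi ia$-periodic, and are multiplied by $-q^{-v}$ under $v\mapsto v+1$.) The last product is $1+O(e^{-a})$ for $|\Im v|\le3\pi a/2$. So the sines cancel against the multiplier:
$$
\sigma_k(u)\,\frac{\theta(-u)}{\theta(k-u)}=q^{k(k-1)/2-ku}\,(1+O(e^{-a}))=q^{-ku}\,(1+O(1/a)). \tag{3.5}
$$

Next, $\ell(v)=\log(1-q^v)$ is holomorphic in the strip $|\Im v|\le3\pi a/2$ cut along $(-\infty,0]$. With $z=v/2a$, the functions
$$
v^2\ell''(v)=-\frac{z^2}{\sinh^2z},\qquad v^3\ell'''(v)=\frac{2z^3\cosh z}{\sinh^3z} \tag{3.6}
$$
are bounded there by an absolute constant. Let $w=u+j+1/2$ with $j\in\mathbf Z_+$, so that $\Re w>0$ and $|w|^2\ge R^2+j^2$. Taylor's formula gives $\ell(w-h)-\ell(w+h)=-2h\ell'(w)+O(|w|^{-3})$ for $|h|\le K+1$. Comparing $h=k-1/2$ with $h=1/2$, we get
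$$
\ell(u+j+1-k)-\ell(u+j+k)=(2k-1)\big(\ell(u+j)-\ell(u+j+1)\big)+O\big((R^2+j^2)^{-3/2}\big).
$$
Now sum over $j$. The main terms telescope, and the errors add up to $O(R^{-2})=O(1/a)$. Thus
$$
\frac{(q^{u+1-k})_\infty}{(q^{u+k})_\infty}=(1-q^u)^{2k-1}\,(1+O(1/a)).
$$
Together with (3.4) and (3.5), this proves the lemma, since $q^{-ku}(1-q^u)^{2k}=[u]^{2k}$. $\square$

## 4. Limits

Substitute $u=2\sqrt a\,v$. By Lemma 3.2,
$$
(a/4)^k\,G_k(u)=\big(\sqrt a\,\sinh(v/\sqrt a)\big)^{2k}(1+O(1/a))=v^{2k}\big(1+O(|v|^2/a)\big), \tag{4.1}
$$
where the second equality is for $r\le|v|\le\pi\sqrt a/2$. This range includes $L$.

On $L$ we also have $P(u)=f(iv)+O(e^{-da})$. Indeed, the terms of $P$ with $m\ne0$ are $f(iv')$ with $|\Re v'|\le r$ and $|\Im v'|\ge\pi\sqrt a\,(|m|-1/2)$.

Let $H$ be the whole imaginary $v$-axis, directed upwards and indented to the right along $|v|=r$. Since $f(iv)$ has Gaussian decay on $H$,
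$$
\Big(\frac a4\Big)^{k-1/2}\frac1{4i}\int_LG_kP\,du=\frac1i\int_Hv^{2k}f(iv)\,dv+O(1/a).
$$
The main term is Riemann's contour integral, an entire function of $k$. For $\Re k>1/2$ the semicircle can be contracted to the origin, which gives
$$
(e^{\pi ik}+e^{-\pi ik})\int_0^\infty t^{2k}f(t)\,dt=\cos\pi k\cdot\mathfrak Z_\pm(k).
$$
So this is its value for all $k$. By (3.3), uniformly for $|k|<K$,
$$
\cos\pi k\,\Big((a/4)^{k-1/2}\big(\mathfrak Z_{\pm q}(k)-T_\pm(k)\big)-\mathfrak Z_\pm(k)\Big)=O(1/a). \tag{4.2}
$$

As $K$ is arbitrary, (1.1) follows for $k\notin\frac12+\mathbf Z$. Near a positive half-integer, $\mathfrak Z_{+q}$ and $\mathfrak Z_+$ are holomorphic. There the maximum principle carries the estimate from a small circle to its interior. This proves (1.1).

**The gamma factors.** Recall that $\Gamma_q(k)=(1-q)^{1-k}(q)_\infty/(q^k)_\infty$ tends to $\Gamma(k)$ for $k\notin-\mathbf Z_+$ [K, Appendix B]. The convergence is locally uniform. Indeed,
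$$
\Gamma_q(k+1)=\prod_{n\ge1}\frac{(1-q^n)^{1-k}(1-q^{n+1})^k}{1-q^{n+k}}
$$
tends termwise to Euler's product, and by (3.6) the logarithm of the $n$-th factor is $O(n^{-2})$ for $n>2K$.

Consequently, locally uniformly away from $-\frac12\mathbf Z_+$,
$$
4^{k-1/2}\beta(k)=4^{k-1/2}\,\frac{\Gamma_q(k)\Gamma_q(k+1)}{\Gamma_q(2k)}\to\frac{\sqrt\pi\,\Gamma(k+1)}{\Gamma(k+1/2)},
$$
and (1.2) follows there from (1.1). In fixed small discs about $0,-\frac12,-\frac32,\dots$, the product $\beta\,\mathfrak Z_{+q}$ is holomorphic for large $a$, because the simple poles allowed by a) are zeros of $\beta$. The maximum principle completes the proof of b).

Finally,
$$
(a/4)^{k-1/2}\,T_-(k)=\frac1d\,(4a)^{1/2-k}\tan(\pi k)\,\big(a(1-q)\big)^{2k-2}\,\Gamma_q(k)^2,
$$
so (4.2) gives (1.3). For $\Re k>1/2$ this term tends to zero locally uniformly away from the half-integers, which are treated as before. This proves c), and Theorem 1.1. $\square$

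## 5. Sharp zeta

Let $F(u)=f(u/2\sqrt a)$ and $0<h<h_0=\min\{\pi a,\sqrt{2\pi a/d}\}$. For $\Re k>0$ and $|\Im k|<h$, the sharp zeta functions of [C1] are
$$
\mathfrak Z^\sharp_{\pm q}(k)=\frac1{4i}\int D_kF\,du,
$$
taken along the broken line from $\infty+ih$ through $ih$ and $-ih$ to $\infty-ih$. The following corresponds to Theorem 3.1 of [C1] and its minus-counterpart.

**Theorem 5.1.** *The series $-\sum_{j\ge0}b_j(k)F(k+j)$ continues $\mathfrak Z^\sharp_{\pm q}$ meromorphically to $\mathbf C$. In the strip $|\Im k|<h_0$, the function $\mathfrak Z^\sharp_{+q}$ is regular outside $-\frac12-\mathbf Z_+$ and vanishes on $\mathbf Z$. Parts b) and c) of Theorem 1.1 hold for $\mathfrak Z^\sharp_{\pm q}$, with $\sin\pi k\cdot\mathfrak Z_\pm(k)$ in place of $\mathfrak Z_\pm(k)$.*

*Proof.* Let $\|u\|$ be the distance from $u$ to $\Omega=\mathbf Z+2\pi ia\mathbf Z$. The theta quotient in (3.4) is $2\pi ia$-periodic and is multiplied by $q^{-k}$ under $u\mapsto u+1$. So for fixed $a$ and large $\Re u$ and $j$, locally uniformly in $k$,
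$$
|D_k(u)|\le C\,e^{\Re k\,\Re u/a}/\|u-k\|,\qquad |b_j(k)|\le C\,e^{j\Re k/a}. \tag{5.1}
$$
As $F$ has Gaussian decay, the residue theorem gives the series and its convergence. Its poles are located as in Section 2. By (2.2),
$$
b_j=b_0\,\frac{[k+j]}{[k]}\prod_{l=1}^j\frac{[2k+l-1]}{[l]}. \tag{5.2}
$$
All $b_j$ vanish at $k\in\mathbf Z_+$. At a negative integer $k=-n$, one has $b_j=0$ for $j>2n$ and $b_{2n-j}=-b_j$ for $j\le 2n$. Since $F$ is even, the plus-series vanishes there too.

For the limits, take $h=R$ and apply Lemma 3.1 to the vertical segment. Its orientation is reversed, but $(D_kF)(0)=-(D_kP)(0)$. Hence
$$
\cos\pi k\,\big(\mathfrak Z^\sharp_{\pm q}-T_\pm\big)=\frac{\cos\pi k}{4i}\Big(\int_{-iR}^{\infty-iR}-\int_{iR}^{\infty+iR}\Big)D_kF\,du-\frac1{4i}\int_AG_kF\,du,
$$
and again this extends to $|k|<K$.

On the lower and upper rays, $D_k/G_k$ equals $e^{\pi ik}$ and $e^{-\pi ik}$ respectively, up to $O(e^{-2\pi R})$. Now apply (4.1). For $|v|>\pi\sqrt a/2$ its middle expression is $O(e^{2K|v|})$, which is negligible against $f(v)$. Multiplied by $(a/4)^{k-1/2}$, the right-hand side is therefore
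$$
\frac{\cos\pi k}{i}\Big(e^{\pi ik}\int_{-ir}^{\infty-ir}-\,e^{-\pi ik}\int_{ir}^{\infty+ir}\Big)v^{2k}f(v)\,dv-\frac1i\int_{A/2\sqrt a}v^{2k}f(v)\,dv+O(1/a).
$$
The main term is entire in $k$. It does not depend on $r$, being the limit of a quantity that does not. Letting $r\to0$ for $\Re k>1$, we find that it equals $\cos\pi k\,\sin\pi k\cdot\mathfrak Z_\pm(k)$. This is the counterpart of (4.2), and the rest of Section 4 applies unchanged. $\square$

## 6. Pole decomposition

We return to $\mathfrak Z_{+q}$ with $a$ fixed. The series $\sum\mathfrak z_j$ and $\sum\lambda_\xi$ are $\mathfrak Z^\pi_{+q}$ and $\mathfrak Z^\lambda_{+q}$ from Theorem 3.2 of [C1]. Let $\mathcal S=\Pi_+\cup(\pm X-\mathbf Z_++2\pi ia\mathbf Z)$, which contains the poles of all their terms.

**Proposition 6.1.** *a) For every $k\notin\mathcal S$ with $\Re k<0$, there is a sequence $c_n\to\infty$ such that*
$$
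\mathfrak Z_{+q}(k)=\lim_{n\to\infty}\Big(\sum_{\Re k+j<c_n}\mathfrak z_j(k)-\sum_{\Re\xi<c_n}\lambda_\xi(k)\Big).
$$
*Thus $\mathfrak Z_{+q}=\mathfrak Z^\pi_{+q}-\mathfrak Z^\lambda_{+q}$ wherever both series converge. They converge absolutely for almost all such $k$.*

*b) For all but countably many $a$, every point of $\Pi_+\cup\Lambda$ is a simple pole of $\mathfrak Z_{+q}$.*

*Proof.* a) Let $x=\Re u$ be large, and let $\Delta$ be the distance from $u$ to $X+2\pi ia\mathbf Z$. Then $P(u)=O(x+x/\Delta)$. Indeed, there are $O(x)$ terms $E(u')$ with $|\Im u'|\le2x$. Each is $O(1+1/\Delta)$, because $|u'^2-\xi^2|\ge|u'-\xi|$ for $\xi\in X$. The other terms have a bounded sum.

The interval $[n,n+1]$ contains $O(n)$ points of $\Re X\cup(\Re k+\mathbf Z)$. Choose $c_n$ in it at a distance at least $\mathrm{const}/n$ from this set. By (5.1), $I_{c_n}=O(n^3e^{n\Re k/a})\to0$, and (2.3) gives the formula.

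Since $\sum|\xi|^{-4}<\infty$, the Borel–Cantelli lemma shows that almost every $k$ satisfies $\|k-\xi\|\ge\mathrm{const}\cdot|\xi|^{-2}$ for all $\xi\in X$. For such $k$ we have $\mathfrak z_j=O(j^3e^{j\Re k/a})$ and $\lambda_\xi=O(|\xi|e^{\Re k\,\Re\xi/a})$.

b) We discard the countably many $a$ for which a nonzero number $t_n\pm t_m$ lies in $2\pi a\mathbf Z$. Then $\Pi_+\cap\Lambda=\emptyset$. At a point of $\Lambda$, exactly one $P(k+j)$ in (2.3) is singular, and $b_j\ne0$ there. So this point is a pole.

Now let $k_0=-n/2+\epsilon\pi ia\in\Pi_+$, where $\epsilon\in\{0,1\}$. By (2.3) with small $c$, the residue at $k_0$ is $\operatorname{Res}b_0\ne0$ times
$$
\Sigma=\sum_{0\le j\le n/2}m_j\,\frac{b_j}{b_0}(k_0)\,P(k_0+j),\qquad m_j=2\ \text{ for } j<n/2,\quad m_{n/2}=1.
$$
This sum is meromorphic in $a$ for $\Re a>0$, so it suffices to show that $\Sigma\not\equiv0$.

Let $a\to0$ with $1/(2\pi a)\in\sqrt2+\mathbf Z$, and put $y=n/2-j$. The terms of $P(k_0+j)$ are $E(u)$ for $u=-y+\pi iam$ with $m\equiv\epsilon\pmod 2$, and
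$$
\Re(-du^2/4a)=\frac{\pi d}4\Big(|m|-\frac y{\pi a}\Big)(y+\pi a|m|).
$$
For $y>0$ the number $y/\pi a$ keeps a fixed positive distance from $\mathbf Z$, so $P(k_0+j)=y/\pi a+O(1)$. For $y=0$ we have $0<P(\pi ia)=O(a^{-1/2})$. By (5.2), $|b_j/b_0|\asymp e^{j(n-1-j)/2a}$ at $k_0$. Hence the term $j=\lfloor(n-1)/2\rfloor$ dominates $\Sigma$ when $n\ge1$. When $n=0$, $\Sigma=P(\pi ia)>0$. $\square$

In [C1], absolute convergence is asserted for *every* $k\notin\mathcal S$ with $\Re k<0$. This is false when $2\pi a$ is irrational. The points $(1+i)t_n$ are then dense modulo $\Omega$, because they run along a dense line on the torus with steps tending to zero. Each $\lambda_\xi$ has a pole at every $k\in\xi+\Omega$ with $\Re k<0$. By Baire's theorem, the terms $\lambda_\xi(k)$ are unbounded for a residual set of $k$, whereas $\mathcal S$ is countable. Pairing $\xi$ with $\bar\xi$, as in [C1], does not help, since their poles can coincide only on finitely many circles of the torus. Theorem 1.1 is not affected, as its proof uses only finitely many residues.
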